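\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\bm}{{\boldsymbol{m}}}
\newcommand{\bt}{{\boldsymbol{t}}}
\newcommand{\bc}{{\boldsymbol{c}}}
\newcommand{\bP}{{\boldsymbol{P}}}
\newcommand{\bQ}{{\boldsymbol{Q}}}
\newcommand{\bphi}{{\boldsymbol{\phi}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\hT}{\hat{T}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Exceptional Legendre Polynomials\\ from a Single Linear System}
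\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garc\'ia-Ferrero, G\'omez-Ullate and Milson constructed families of exceptional Legendre polynomials with any number of real parameters. We give a short, self-contained proof of their main theorems: the eigenvalue equation, the finiteness of the set of missing degrees, the exact range of regular parameters, the orthogonality relations and completeness. Everything is read off from the linear system that defines the polynomials. The proof uses no Darboux transformations and no induction on the number of parameters.
\end{abstract}

\noindent{\small\emph{2020 Mathematics Subject Classification:} 33C47; 34L10; 34A05}

\section{Introduction and main results}

A complete orthogonal system of polynomial eigenfunctions of a Sturm--Liouville problem is called exceptional when finitely many degrees are absent from it. Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GGM21} discovered that the Legendre polynomials can be deformed into such systems, with as many continuous parameters as one wishes. We work with their definitions.

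\begin{defin}\label{def:exc}
For a nonzero real polynomial $\tau(z)$, put
\begin{equation}\label{eq:hT}
 \hT(\tau)y=(1-z^2)\Big(y''-2\frac{\tau'}{\tau}y'+\frac{\tau''}{\tau}y\Big)-2zy'.
\end{equation}
This is an \emph{exceptional Legendre operator} if it has a sequence of eigenpolynomials whose degrees omit only finitely many elements of $\Nz=\{0,1,2,\dots\}$.

When $\tau$ has no zero in $[-1,1]$, a sequence of polynomials is a family of \emph{exceptional Legendre polynomials} if it consists of eigenfunctions of a Sturm--Liouville problem on $[-1,1]$, omits only finitely many degrees, and is orthogonal and complete in $\rL^2([-1,1],\tau^{-2}\mathrm{d}z)$.
\end{defin}

The families in \cite{GGM21} are given by closed matrix formulas, but their properties are proved one parameter at a time. One confluent Darboux transformation is analysed under a rationality hypothesis, with completeness obtained from an identity between distributions. The transformation is iterated, and the resulting recursion is matched with the matrix formulas by means of Sylvester's identity. A further induction gives the degrees.

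The extension to Gegenbauer polynomials \cite{GGMM22} also proceeds by recursion and matching, and the classification in \cite{GGM24} rests on chains of Darboux transformations as well. Dur\'an \cite{Du22} reaches Jacobi families with continuous parameters by another route, as limits of exceptional Hahn polynomials.

The purpose of this note is to prove the theorems directly from the matrix formulas. The starting point is that appending an index with parameter zero leaves the family unchanged. Any two members of the family may therefore be regarded as unknowns of the defining linear system, and it suffices to study that system. Differentiating it gives the eigenvalue equation and the norms, and Bessel's inequality decides where it is nonsingular. The degrees are constrained by the eigenvalue equation itself. Completeness holds because the deformation is the identity minus a Volterra operator.

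The tools are classical, and we claim no novelty for them. The linear system is the finite-rank case of the equation of Gel'fand and Levitan \cite{GL51}, and the Volterra operator is their transformation operator. For changes of finitely many spectral data see Abraham and Moses \cite{AM80} and Gesztesy and Teschl \cite{GT96}. Applying the differential operator to the linear system is a familiar device from the theory of reflectionless potentials \cite{KM56}. The closest form of it known to us is that of Richard, Uchiyama and Umeda \cite{RUU16} for sine functions on a half-line, of which Proposition~\ref{prop:eigen} is the Legendre analogue. Commutator identities like \eqref{eq:comm} underlie Sakhnovich's version of the Darboux transformation \cite{Sa17}. An identity of the type in Proposition~\ref{prop:gram} occurs in the inductive treatment of Odake and Sasaki \cite[Section~2.2]{OS13}. Our contribution is to assemble these ideas into a short proof of the full result of \cite{GGM21}. No theorem from any of these papers is used below.

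\subsection{Notation and definitions}

Write $w=1-z^2$, and let $Ty=(wy')'$ be the Legendre operator. The Legendre polynomials $P_i$, $i\in\Nz$, satisfy $\deg P_i=i$, $P_i(-1)=(-1)^i$ and (see \cite{Sz75})
\[
 TP_i=\lambda_iP_i,\qquad \lambda_i=-i(i+1),\qquad
 \int_{-1}^1P_iP_j\dd z=\frac{\delta_{ij}}{i+\frac12}.
\]
We set $R_{ij}(z)=\int_{-1}^zP_i(x)P_j(x)\dd x$. Vectors are columns, $\cI$ is the identity matrix, and differential operators act on vectors entrywise.

\begin{defin}[{\cite[Definition 1.4]{GGM21}}]\label{def:objects}
For $\bm=(m_1,\dots,m_n)\in\Nz^n$ and $\bt=(t_1,\dots,t_n)\in\Rset^n$, let
\[
 \bP=(P_{m_1},\dots,P_{m_n})^\top,\qquad
 \cG=(R_{m_km_\ell})_{k,\ell=1}^n,\qquad
 \cD=\diag(t_1,\dots,t_n),
\]
and
\[
 \cR=\cI+\cG\cD,\qquad \tau_\bm=\det\cR,\qquad \bQ_\bm=\tau_\bm\,\cR^{-1}\bP .
\]
For $i\in\Nz$, let $P_{\bm;i}$ be the last entry of $\bQ_{(\bm,i)}$, where $(\bm,i)=(m_1,\dots,m_n,i)$ carries the parameters $(t_1,\dots,t_n,t_{n+1})$.
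\end{defin}

Since $\cR(-1)=\cI$, the polynomial $\tau_\bm$ is not identically zero. By Cramer's rule, $P_{\bm;i}$ is the determinant of the enlarged matrix with its last column replaced by $(P_{m_1},\dots,P_{m_n},P_i)^\top$. It is therefore a polynomial, and it does not depend on $t_{n+1}$. The parameter $t_k$ is written $t_{m_k}$ in \cite{GGM21}; our notation lets repeated indices carry different parameters.

\subsection{Main results}

The following statements are Theorems~1.5 and~1.6 of \cite{GGM21}. The first includes the count of missing degrees, which is Remark~3.5 there.

\begin{thm}\label{thm:eigen}
For all $\bm\in\Nz^n$ and $\bt\in\Rset^n$,
\begin{equation}\label{eq:eigen}
 \hT(\tau_\bm)P_{\bm;i}=-i(i+1)P_{\bm;i},\qquad i\in\Nz .
\end{equation}
The polynomials $P_{\bm;i}$ are nonzero, and their degrees omit exactly $\deg\tau_\bm$ elements of $\Nz$. In particular, $\hT(\tau_\bm)$ is an exceptional Legendre operator.
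\end{thm}

\begin{thm}\label{thm:ortho}
Let $m_1,\dots,m_n$ be distinct. Then $\tau_\bm$ has no zero in $[-1,1]$ if and only if
\begin{equation}\label{eq:range}
 t_k>-m_k-\tfrac12,\qquad k=1,\dots,n .
\end{equation}
In that case $\{P_{\bm;i}\}_{i\in\Nz}$ is a family of exceptional Legendre polynomials. It is complete in $\rL^2([-1,1],\tau_\bm^{-2}\mathrm{d}z)$, and
\begin{equation}\label{eq:norms}
 \int_{-1}^1\frac{P_{\bm;i}P_{\bm;j}}{\tau_\bm^2}\dd z
 =\frac{2\,\delta_{ij}}{1+2i+2\sum_{k=1}^n\delta_{im_k}t_k},\qquad i,j\in\Nz .
\end{equation}
\end{thm}

Section~\ref{sec:system} establishes three properties of the linear system. Section~\ref{sec:proofs} transfers them to the whole family and proves the theorems. Section~\ref{sec:examples} contains two examples.

\section{The linear system}\label{sec:system}

Fix $\bm$ and $\bt$, and abbreviate $\tau=\tau_\bm$. The vector $\bphi=(\phi_1,\dots,\phi_n)^\top=\bQ_\bm/\tau$ is the unique solution, in rational functions, of
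\begin{equation}\label{eq:system}
 \cR\bphi=\bP .
\end{equation}
We shall use the relations $\cG'=\bP\bP^\top$ and $\cR'=\bP\bP^\top\cD$. The first two propositions are identities of rational functions, and need no assumption on $\bm$ or $\bt$.

\begin{prop}\label{prop:eigen}
We have $\hT(\tau)(\tau\phi_k)=\lambda_{m_k}\tau\phi_k$ for $k=1,\dots,n$.
\end{prop}

\begin{proof}
Put $u=\tau'/\tau$, $V=2wu'+w'u$ and $\Lambda=\diag(\lambda_{m_1},\dots,\lambda_{m_n})$. Expanding \eqref{eq:hT} gives
\[
 \hT(\tau)(\tau y)=\tau\big(w(y''+2u'y)+w'(y'+uy)\big)=\tau\,(T+V)y,
\]
so we must show that $(T+V)\bphi=\Lambda\bphi$.

The Legendre equation implies $\big(w(P_i'P_j-P_iP_j')\big)'=(\lambda_i-\lambda_j)P_iP_j$. Integrating from $-1$, where $w$ vanishes, we get $w(\bP'\bP^\top-\bP\bP'^\top)=\Lambda\cG-\cG\Lambda$. Since $\Lambda$ commutes with $\cD$,
\begin{equation}\label{eq:comm}
 w(\bP'\bP^\top-\bP\bP'^\top)\cD=\Lambda\cR-\cR\Lambda .
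\end{equation}
Jacobi's formula for the derivative of a determinant gives $u=\tr(\cR^{-1}\cR')=\bP^\top\cD\bphi$. Hence $u'=\bP'^\top\cD\bphi+\bP^\top\cD\bphi'$, and
\[
 \cR'\bphi=u\bP,\qquad
 \cR'\bphi'=u'\bP-\bP\bP'^\top\cD\bphi,\qquad
 \cR''=(\bP'\bP^\top+\bP\bP'^\top)\cD .
\]
Now apply $T$ to \eqref{eq:system}, and use these three relations and then \eqref{eq:comm}:
\begin{align*}
 \Lambda\bP
 &=\cR\,T\bphi+2w\cR'\bphi'+w'\cR'\bphi+w\cR''\bphi\\
 &=\cR\,T\bphi+V\bP+w(\bP'\bP^\top-\bP\bP'^\top)\cD\bphi\\
 &=\cR\,(T\bphi+V\bphi-\Lambda\bphi)+\Lambda\bP .
\end{align*}
As $\det\cR\not\equiv0$, the claim follows.
\end{proof}

The products $\phi_k\phi_\ell$ have explicit primitives.

\begin{prop}\label{prop:gram}
The matrix $\cS=\cR^{-1}\cG$ satisfies $\cS'=\bphi\bphi^\top$.
\end{prop}

\begin{proof}
We have $\cR^\top=\cI+\cD\cG$, so $\cG\cR^\top=\cR\cG$ and therefore $\cS\cR^\top=\cG$. Differentiating $\cR\cS=\cG$ gives $\cR\cS'=\bP\bP^\top(\cI-\cD\cS)$. Thus
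\[
 \cR\cS'\cR^\top=\bP\bP^\top(\cR^\top-\cD\cG)=\bP\bP^\top=\cR\,\bphi\bphi^\top\cR^\top .\qedhere
\]
\end{proof}

Next we determine when the system is nonsingular on the whole interval.

\begin{prop}\label{prop:regular}
Let $m_1,\dots,m_n$ be distinct. Then $\tau$ has no zero in $[-1,1]$ if and only if \eqref{eq:range} holds, and in that case
\begin{equation}\label{eq:phinorm}
 \int_{-1}^1\phi_k\phi_\ell\dd z=\frac{\delta_{k\ell}}{m_k+\frac12+t_k}.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $\tau$ has no zero in $[-1,1]$, so that $\bphi$ and $\cS$ are smooth there. We have $\cG(-1)=0$, and $\cG(1)$ is diagonal with entries $(m_k+\frac12)^{-1}$. Hence $\cS(1)-\cS(-1)$ is diagonal with entries $(m_k+\frac12+t_k)^{-1}$, and Proposition~\ref{prop:gram} gives \eqref{eq:phinorm}. Since $\phi_k(-1)=P_{m_k}(-1)\neq0$, the integral of $\phi_k^2$ is positive, which proves \eqref{eq:range}.

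Conversely, assume \eqref{eq:range}, and let $\cR(a)\bc=0$ with $a\in[-1,1]$ and $\bc\in\Rset^n$. Let $f$ equal $\sum_kt_kc_kP_{m_k}$ on $[-1,a]$ and $0$ on $(a,1]$. The $k$th row of $\cR(a)\bc=0$ says that $\int_{-1}^1fP_{m_k}\dd z=-c_k$. By Bessel's inequality,
\[
 \sum_k\big(m_k+\tfrac12\big)c_k^2\le\int_{-1}^1f^2\dd z
 =\sum_kt_kc_k\int_{-1}^1fP_{m_k}\dd z=-\sum_kt_kc_k^2 .
\]
By \eqref{eq:range} this forces $\bc=0$. Thus $\tau(a)\ne0$.
\end{proof}

\section{Zero parameters and proof of theorems}\label{sec:proofs}

So far we have dealt only with the $n$ unknowns of \eqref{eq:system}. The next lemma shows that any member of the family can be made one of them.

\begin{lem}\label{lem:pad}
For all $\bm$ and $\bt$ we have
\begin{equation}\label{eq:row}
 \frac{P_{\bm;i}}{\tau}=P_i-\sum_{k=1}^nt_kR_{im_k}\phi_k,\qquad i\in\Nz .
\end{equation}
Moreover, $P_{\bm;m_k}=\tau\phi_k$ for $k=1,\dots,n$, and appending to $\bm$ an index with parameter $0$ changes neither $\tau$ nor any $P_{\bm;i}$.
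\end{lem}

\begin{proof}
Append $i$ to $\bm$ with parameter $0$. The enlarged matrix has upper left block $\cR$ and last column $(0,\dots,0,1)^\top$, so its determinant is $\tau$. The first $n$ equations of the enlarged system are \eqref{eq:system}, so its first $n$ unknowns are $\phi_1,\dots,\phi_n$. The last unknown is $P_{\bm;i}/\tau$ by definition, and the last equation is \eqref{eq:row}.

For $i=m_k$, the right side of \eqref{eq:row} equals $\phi_k$ by the $k$th row of \eqref{eq:system}. Finally, we have just seen that appending an index with parameter $0$ preserves $\tau$ and $\phi_1,\dots,\phi_n$. It only adds a zero term to the sum in \eqref{eq:row}, so it preserves every $P_{\bm;i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
By Lemma~\ref{lem:pad} we may assume that $i=m_k$ for some $k$. Then $P_{\bm;i}=\tau\phi_k$, and \eqref{eq:eigen} is Proposition~\ref{prop:eigen}.

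By \eqref{eq:row}, $P_{\bm;i}(-1)=P_i(-1)\neq0$. Let $d=\deg P_{\bm;i}$ and $N=\deg\tau$. Multiply \eqref{eq:eigen} by $\tau$ and compare the coefficients of $z^{N+d}$:
\[
 i(i+1)=d(d-1)-2Nd+N(N-1)+2d=(d-N)(d-N+1).
\]
Hence
\begin{equation}\label{eq:deg}
 \deg P_{\bm;i}\in\{N+i,\ N-1-i\}.
\end{equation}
For $i\ge N$ the second value is negative, so these indices give precisely the degrees $\ge2N$. For $0\le i<N$ the pairs in \eqref{eq:deg} partition $\{0,\dots,2N-1\}$, and one degree is taken from each pair. So exactly $N$ degrees are missing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ortho}]
The first assertion is contained in Proposition~\ref{prop:regular}. Assume \eqref{eq:range} from now on.

Given $i$ and $j$, append to $\bm$, with parameter $0$, each element of the set $\{i,j\}$ that does not already occur in it. The indices remain distinct, and by Lemma~\ref{lem:pad} the left side of \eqref{eq:norms} is unchanged. The right side is clearly unchanged too. Now $P_{\bm;i}/\tau$ and $P_{\bm;j}/\tau$ are entries of $\bphi$, and \eqref{eq:norms} is \eqref{eq:phinorm}.

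For completeness, define an operator $K$ on $C[-1,1]$ by
\[
 (Kf)(z)=\int_{-1}^z\Big(\sum_{k=1}^nt_k\phi_k(z)P_{m_k}(x)\Big)f(x)\dd x .
\]
Equation \eqref{eq:row} says that $P_{\bm;i}=\tau\,(1-K)P_i$. The kernel of $K$ is continuous on $[-1,1]^2$. If $M$ bounds its absolute value, repeated integration gives
\[
 |K^rf(z)|\le\frac{M^r(1+z)^r}{r!}\,\|f\|_\infty ,\qquad r\in\Nz .
\]
Thus $\sum_{r\ge0}K^r$ converges in operator norm and inverts $1-K$. As $\tau$ does not vanish, $f\mapsto\tau\,(1-K)f$ is a bounded bijection of $C[-1,1]$. The $P_i$ span a dense subspace of $C[-1,1]$ by Weierstrass's theorem, and hence so do their images $P_{\bm;i}$. The weight $\tau^{-2}$ is continuous and positive, so the $P_{\bm;i}$ are complete in $\rL^2([-1,1],\tau^{-2}\mathrm{d}z)$.

Finally, dividing \eqref{eq:eigen} by $\tau^2$ shows that $y=P_{\bm;i}$ solves the Sturm--Liouville problem
\[
 \big(w\tau^{-2}y'\big)'+w\tau''\tau^{-3}y=\lambda_i\tau^{-2}y,\qquad (wy')(\pm1)=0 .
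\]
Only finitely many degrees are missing, by Theorem~\ref{thm:eigen}. All the conditions of Definition~\ref{def:exc} are therefore met.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{One parameter}

For $\bm=(0)$ and $\bt=(t)$ we have $\tau=1+t(1+z)$ and $\phi_1=1/\tau$. By \eqref{eq:row},
\[
 P_{0;i}=\tau P_i-t\int_{-1}^zP_i(x)\dd x,\qquad
 P_{0;0}=1,\qquad P_{0;1}=z+\tfrac t2(1+z)^2 .
\]
If $t\ne0$, then $N=1$ and the degrees are $0,2,3,\dots$. The weight is regular exactly when $t>-\frac12$. In that case $\int_{-1}^1\tau^{-2}\dd z=2/(1+2t)$, in agreement with \eqref{eq:norms}.

\subsection{Two parameters}

For $\bm=(0,1)$,
\begin{gather*}
 \tau=1+t_1(1+z)+\tfrac13t_2(1+z^3)+\tfrac1{12}t_1t_2(1+z)^4,\\
 P_{\bm;0}=1+\tfrac16t_2(2+3z-z^3),\qquad P_{\bm;1}=z+\tfrac12t_1(1+z)^2 .
\end{gather*}
If $t_1t_2\neq0$, then $N=4$, and the degrees $3$ and $2$ of these polynomials realize the second value in \eqref{eq:deg}.

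Here $\tau(1)=(1+2t_1)(1+\frac23t_2)$ is also positive when both inequalities in \eqref{eq:range} are reversed. Proposition~\ref{prop:regular} then forces a zero inside the interval. For instance, $\bt=(-1,-3)$ gives $\tau(\pm1)=1$ and $\tau(0)=-\frac34$.

\section{Summary}

Both main theorems of \cite{GGM21} follow from the system $\cR\bphi=\bP$, with all parameters treated at once. Beyond linear algebra and the basic properties of the Legendre polynomials, the proof needs only Bessel's inequality, the Neumann series and Weierstrass's theorem. It also shows that the regular families span a dense subspace of $C[-1,1]$, which is stronger than $\rL^2$-completeness. The interpretation of the operators as confluent Darboux transforms and the explicit degree formula of \cite[Proposition~3.4]{GGM21} are not part of the two theorems, and we have neither used nor reproved them.

\end{document}
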